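\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\dd}[1]{\frac{d#1}{2\pi i#1}}
\newcommand{\Rem}{\medskip\noindent{\it Remark.} }

\begin{document}

\begin{center}
{\bf\Large Dressed Drinfeld Currents and the Giant Graviton\\[1mm]
Expansion of Superconformal Indices}
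\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We prove the giant graviton expansion conjectured by Gaiotto and Lee. For every finite $N$, it writes the index of a $U(N)$ gauge theory as its large $N$ limit times a series whose $k$-th term is the analytically continued index of a $U(k)$ theory. Arbitrary additional adjoint and fundamental matter and Wilson lines are allowed. In particular the theorem covers the superconformal index of $\mathcal N=4$ Yang--Mills theory with all its fugacities. We also prove the expansion for unitary quivers with unequal ranks and baryonic sectors, which include the abelian orbifolds, and for the groups $O(N)$ and $USp(N)$. A Drinfeld current lowers the rank in the trigonometric case, and the general case is obtained by dressing with a Heisenberg algebra.
\end{abstract}

\section{Introduction}

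In this paper we study how a superconformal index depends on the rank of the gauge group. The basic example is the integral
\begin{equation}\label{N4}
\begin{gathered}
\cI_N(x,y,z,p,q)=\int_{U(N)}dU\,\exp\sum_{n\ge1}\frac{f_n}{n}\tr U^n\,\tr U^{-n},\\
1-f_n=\frac{(1-x^n)(1-y^n)(1-z^n)}{(1-p^n)(1-q^n)}.
\end{gathered}
\end{equation}
For $xyz=pq$ it is an elliptic hypergeometric integral, the index of $\mathcal N=4$ Yang--Mills theory \cite{KMMR}. Its limit as $N\to\infty$ is $\cI_\infty=\prod_{n\ge1}(1-f_n)^{-1}$.

Arai and Imamura \cite{AI,Im21} proposed that the ratio $\cI_N/\cI_\infty$ is a sum over configurations of wrapped D3-branes, or giant gravitons. Gaiotto and Lee \cite{GL} conjectured the formula
\begin{equation}\label{GL}
\cI_N(x,y,z,p,q)=\cI_\infty(x,y,z,p,q)\sum_{k=0}^\infty x^{kN}\,\cI_k(x^{-1},p,q,y,z).
\end{equation}
Both sides are power series in $y,z,p,q$. The coefficients of $\cI_k$ are rational in its first argument, which gives a meaning to the substitution of $x^{-1}$; see also \cite{Im22}. Their conjecture is in fact more general. For a single-letter index $f=x+\cdots$ with a distinguished bosonic letter $x$, the $k$-th term should be the $U(k)$ integral whose single-letter index $\hat f$ is defined by
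\begin{equation}\label{GLrule}
(1-f)(1-\hat f)=(1-x)(1-x^{-1}).
\end{equation}
Expansions of the same kind were proposed for orbifolds and orientifolds by Fujiwara, Imamura, Mori, Murayama and Yokoyama \cite{FIMMY}, after earlier work on baryonic sectors \cite{AFIM}. Line operators were considered in \cite{Im24}.

These formulae have been tested on initial terms, and in specializations where the index can be summed, such as the Schur index \cite{BDF} and its deformation by Macdonald polynomials \cite{Ha}. An expression for the full index through elliptic Macdonald polynomials is given in \cite{RH}. For general $f$, Murthy \cite{Mu} derived an exact expansion from the Geronimo--Case--Borodin--Okounkov formula for Toeplitz determinants. Its terms, however, are not those of \eqref{GL} \cite{LR,En}. Chen, Mahajan and Sun \cite{CMS} recovered the brane integrals from a large $N$ analysis of eigenvalue instantons. We know of no earlier proof of \eqref{GL}.

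Our purpose is to prove \eqref{GL}, the general rule \eqref{GLrule}, and their extensions to quivers and to the other classical groups. The main results are Theorems \ref{main} and \ref{mainO}. They hold for every finite rank and to all orders in the fugacities. We do not treat the triple sum of \cite{Im21}, which belongs to a different domain of expansion.

The method resembles Konno's treatment \cite{Ko} of the elliptic quantum group $U_{q,p}(\widehat{\mathfrak{sl}}_2)$. There, as in \cite{JKOS}, the elliptic currents are the trigonometric Drinfeld currents dressed by exponentials of Heisenberg generators. Statements in the elliptic theory are then deduced from trigonometric ones. For us the trigonometric theory is the integral that contains only the distinguished letters. We show that a mode of a Drinfeld current lowers the rank of this integral by one, and that the same mode adds one integration variable on the other side of \eqref{GL}. This proves the trigonometric case. A single dressing operator then restores all the remaining letters, and produces \eqref{GLrule}.

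Two ingredients are known. For one unitary group, our current is the Hall--Littlewood limit of the free field form of the Macdonald operator \cite{FHHSY}. The trigonometric identity in that case can also be assembled from the orthogonality of the Hall--Littlewood polynomials \cite{Mac} and moment formulae of the type given in \cite{BC}. Secondly, the dressing operator is a Gaussian average over sources, as in \cite{Mu}. The difference from \cite{Mu} is that the distinguished letters are kept out of the average.

The sections are arranged as follows. Sect.~2 defines the integrals for unitary quivers and states the expansion. Sect.~3 proves its trigonometric case. In Sect.~4 we carry out the dressing and deduce \eqref{GL} and its versions for Wilson lines and orbifolds. Sect.~5 treats the orthogonal and symplectic groups, and Sect.~6 comments on limits and remaining problems. Appendix A proves the recursion relations used in Sect.~5.

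\section{Matrix Integrals of Unitary Quivers}

In this section we introduce the integrals, compute their limit for large rank and state the first main theorem. All Haar measures have total mass one.

\subsection{Definition of the Integrals}

Fix $r\ge1$, a permutation $a\mapsto a^+$ of $\{1,\dots,r\}$ with inverse $a\mapsto a^-$, and non-zero complex numbers $x_1,\dots,x_r$. We call the arrow $a\to a^+$ with weight $x_a$ a \emph{distinguished letter}. Define $r\times r$ matrices $X_n$ by
\[
(X_n)_{ab}=x_a^n\,\delta_{b,a^+}\qquad(n\ge1).
\]
We write $e_a$ for the unit vectors of $\Z^r$, and set $\one=\sum_ae_a$, $|k|=\sum_ak_a$ and $x^k=\prod_ax_a^{k_a}$.

Let $N\in\Z_{\ge0}^r$, and let $u_{a,i}$ be the eigenvalues of $U_a\in U(N_a)$. Let $H$ be a Laurent polynomial in the $u_{a,i}$, symmetric for each $a$. When all $|x_a|<1$ we set
\begin{equation}\label{bracket}
\begin{split}
\langle H\rangle_N^X&=\int\prod_a dU_a\,\frac{H}{\prod_a\det(1-x_aU_a\otimes U_{a^+}^{-1})}\\
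&=\frac1{\prod_aN_a!}\oint\prod_{a,i}\dd{u_{a,i}}\;H\prod_a\frac{\prod_{i\ne j}(1-u_{a,i}/u_{a,j})}{\prod_{i,j}(1-x_au_{a,i}/u_{a^+,j})},
\end{split}
\end{equation}
where the contours are unit circles.

\begin{lem}\label{rational}
$\langle H\rangle_N^X$ is a rational function of $x_1,\dots,x_r$. It is regular unless the product of the $x_a$ over some cycle of the permutation is a root of unity.
\end{lem}

\begin{proof}
We may take $H$ to be an irreducible character. By the Molien--Weyl formula, \eqref{bracket} is then the multigraded Hilbert series of a module of covariants of the quiver with arrows $a\to a^+$. This module is finitely generated over the ring of invariants. That ring is generated by finitely many traces along closed paths \cite{LP}.
\end{proof}

We use this rational function to define $\langle H\rangle_N^X$ also when all $|x_a|>1$.

Let $\cR$ be the ring of formal power series over $\C$ in the variables $g_{ab,n}$, $\al_{a,n}$, $\be_{a,n}$ $(1\le a,b\le r,\ n\ge1)$. Limits and infinite sums in $\cR$ are taken coefficient by coefficient. We regard $g_n$ as a matrix, $\al_n$ as a column vector and $\be_n$ as a row vector. Let $\tau_n$ be the row vector $(\tr U_a^n)_a$ and $\bar\tau_n$ the column vector $(\tr U_a^{-n})_a$.

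\begin{dfn}[Index]\label{defZ}
Set $f_n=X_n+g_n$. For $N\in\Z^r_{\ge0}$ and $B\in\Z^r$,
\[
Z_{N,B}(f,\al,\be)=\Bigl\langle\,\prod_a(\det U_a)^{B_a}\,\exp\sum_{n\ge1}\frac1n\bigl(\tau_ng_n\bar\tau_n+\tau_n\al_n+\be_n\bar\tau_n\bigr)\Bigr\rangle_N^X\in\cR .
\]
\end{dfn}

For $|x_a|<1$ the weight in \eqref{bracket} is $\exp\sum_n\tau_nX_n\bar\tau_n/n$. Thus $Z_{N,B}$ is the index of a quiver gauge theory with bifundamental letters $f$, fundamental letters $\al$ and antifundamental letters $\be$. The vector $B$ selects a baryonic sector. We call $g=0$ the \emph{trigonometric case}.

\subsection{The Limit of Large Rank}

From now on we assume $0<|x_a|<1$ for all $a$. Set
\begin{equation}\label{Zinf}
K_n=(1-f_n)^{-1},\qquad Z_\infty(f,\al,\be)=\prod_{n\ge1}\det K_n\,\exp\frac{\be_nK_n\al_n}{n}.
\end{equation}

\begin{lem}\label{heatlem}
Both $F=Z_{N,B}$ and $F=Z_\infty$ satisfy the heat equations
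\begin{equation}\label{heat}
\frac{\partial F}{\partial g_{ab,n}}=n\,\frac{\partial^2F}{\partial\al_{a,n}\,\partial\be_{b,n}}.
\end{equation}
\end{lem}

\begin{proof}
For $Z_{N,B}$, both sides insert $\frac1n\tr U_a^n\tr U_b^{-n}$. For $Z_\infty$, both sides multiply it by $(K_n)_{ba}+\frac1n(\be_nK_n)_a(K_n\al_n)_b$.
\end{proof}

\begin{prop}\label{limit}
At $g=0$ we have $Z_{N,0}\to Z_\infty$ as $\min_aN_a\to\infty$.
\end{prop}

\begin{proof}
Regard $\al_{a,n}$ and $\be_{a,n}$ as power sums, and let $s_\mu$ be the Schur functions. By the Cauchy identity and the orthogonality of characters, the coefficient of $\prod_as_{\mu_a}(\al_a)s_{\nu_a}(\be_a)$ in $Z_{N,0}|_{g=0}$ is
\[
\sum_{\lambda_1,\dots,\lambda_r}\ \prod_a\Bigl(x_a^{|\lambda_a|}\sum_{\ell(\kappa)\le N_a}c^{\kappa}_{\lambda_a\mu_a}\,c^{\kappa}_{\lambda_{a^-}\nu_a}\Bigr).
\]
Here the $c^\kappa_{\lambda\mu}$ are the Littlewood--Richardson numbers. Hence each Taylor coefficient in $x$ is non-negative, increases with $N$, and is eventually constant.

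At $x=0$ the limit is $\exp\sum_n\be_n\al_n/n$, which agrees with \eqref{Zinf}. By the computation in Lemma \ref{heatlem}, the Taylor series in $x$ of both $Z_{N,0}$ and $Z_\infty$ arise from their values at $x=0$ by applying $\exp\sum_{a,n}nx_a^n\,\partial_{\al_{a,n}}\partial_{\be_{a^+,n}}$. So the limiting Taylor coefficients are those of $Z_\infty$. Since the coefficients of $Z_\infty$ are holomorphic for $|x_a|<1$, dominated convergence applies.
\end{proof}

\subsection{The Giant Graviton Expansion}

\begin{dfn}[Dual letters]\label{dual}
\[
1-\hat f_n=(1-X_n)K_n(1-X_n^{-1}),\qquad \hat\al_n=-(1-X_n)K_n\al_n,\qquad \hat\be_n=\be_nK_n(1-X_n^{-1}).
\]
\end{dfn}

At $g=0$ these reduce to
\begin{equation}\label{dual0}
\hat f_n=X_n^{-1},\qquad\hat\al_n=-\al_n,\qquad\hat\be_n=-\be_nX_n^{-1}.
\end{equation}
The matrices $X_n^{-1}$ describe the reversed arrows $a^+\to a$ with weights $x_a^{-1}$. The entries of $\hat f_n-X_n^{-1}$, $\hat\al_n$ and $\hat\be_n$ are series without constant term in the variables with index $n$. Therefore Definition \ref{defZ}, with the bracket $\langle\ \rangle^{X^{-1}}$, defines $Z_{k,B}(\hat f,\hat\al,\hat\be)\in\cR$.

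For $k,N\in\Z^r$ we set
\[
(\partial k)_a=k_{a^-}-k_a,\qquad(\partial^*N)_a=N_{a^+}-N_a,\qquad x^{k,N}=\prod_ax_a^{k_aN_{a^+}}.
\]
A vector $B\in\Z^r$ is of the form $\partial k$ with $k\in\Z^r_{\ge0}$ exactly when its entries have sum zero on every cycle of the permutation.

\begin{thm}\label{main}
Let $N\in\Z_{\ge0}^r$, and let $B\in\Z^r$ have sum zero on every cycle. Then
\begin{equation}\label{maineq}
Z_{N,B}(f,\al,\be)=(-1)^{B\cdot N}Z_\infty(f,\al,\be)\sum_{k\in\Z_{\ge0}^r,\ \partial k=B}x^{k,N}\,Z_{k,\partial^*N}(\hat f,\hat\al,\hat\be).
\end{equation}
The series converges absolutely in each coefficient.
\end{thm}

The proof occupies Sect.~3 and Sect.~4.1.

\Rem The transformation in Definition \ref{dual}, together with $X\mapsto X^{-1}$, is an involution. In \eqref{maineq}, the differences of ranks on either side are the baryon numbers on the other side.

\section{The Trigonometric Case}

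Throughout this section $g=0$. We show that the two sides of \eqref{maineq} satisfy the same recursion relations, and that these relations determine them. Set $T_\infty=Z_\infty|_{g=0}$ and
\[
T_B(N)=(-1)^{B\cdot N}Z_{N,B}(X,\al,\be),\qquad S_k(N)=T_\infty\,x^{k,N}\,Z_{k,\partial^*N}(X^{-1},\hat\al,\hat\be),
\]
with $\hat\al,\hat\be$ as in \eqref{dual0}. The sign in $T_B(N)$ amounts to replacing $\det U_a$ by $\det(-U_a)$. We put $T_B(N)=0$ if $N$ has a negative entry, and $S_k(N)=0$ if $k$ has a negative entry. Note that $S_k(N)$ is defined for all $N\in\Z^r$, and that
\begin{equation}\label{scale}
S_0(N)=T_\infty,\qquad S_k(N+\one)=x^kS_k(N).
\end{equation}

\subsection{The Drinfeld Currents}

\begin{dfn}[Currents]\label{current}
Set $\phi_a(w)=\exp\sum_{n\ge1}\al_{a,n}w^n/n$ and
\begin{gather*}
\eta_a(w)=\phi_a(w)^{-1}\exp\sum_{n\ge1}w^{-n}\Bigl(\frac{\partial}{\partial\al_{a,n}}-x_a^{-n}\frac{\partial}{\partial\al_{a^+,n}}\Bigr),\\
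E_a(N)=x_a^{N_{a^+}}\CT_w\bigl(w^{N_{a^+}-N_a}\,\eta_a(w)\bigr),
\end{gather*}
where $\CT_w$ denotes the coefficient of $w^0$.
\end{dfn}

Give $\al_{a,n}$ the degree $n$. The coefficient of $w^j$ in $\eta_a(w)$ is homogeneous of degree $j$ and does not involve $\be$ or $g$. Hence it is a continuous operator on $\cR$.

\Rem For $r=1$ one has $(w-x^{-1}w')\eta(w)\eta(w')=(x^{-1}w-w')\eta(w')\eta(w)$. This is the relation of the lowering Drinfeld current of $U_q(\widehat{\mathfrak{sl}}_2)$ with $q^2=x$.

\subsection{Recursion Relations}

We use the residue theorem in the following form. For a polynomial $P$, distinct non-zero numbers $u_1,\dots,u_m$ and large $R$,
\begin{equation}\label{pf}
\oint_{|w|=R}\dd w\,\frac{P(w)}{\prod_i(1-w/u_i)}=P(0)-\sum_{i=1}^m\frac{P(u_i)}{\prod_{j\ne i}(1-u_i/u_j)}.
\end{equation}

\begin{prop}\label{recT}
If $N\in\Z_{\ge0}^r$ and $B_a\le0$, then
\[
E_a(N)\,T_{B+e_a-e_{a^+}}(N)=T_B(N)-\delta_{B_a,0}\,T_B(N-e_a).
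\]
\end{prop}

\begin{proof}
The current $\eta_a(w)$ multiplies the integrand by
\[
\phi_a(w)^{-1}\,\frac{\det(1-U_{a^+}/(x_aw))}{\det(1-U_a/w)},
\]
expanded in powers of $w^{-1}$. Combine this with $x_a^{N_{a^+}}w^{N_{a^+}-N_a}$ and with the factor $\det(-U_a)/\det(-U_{a^+})$ coming from the shift of $B$. The left hand side becomes the integral $T_B(N)$ with the insertion
\[
\oint_{|w|=R}\dd w\,\frac{\det(1-x_awU_{a^+}^{-1})}{\phi_a(w)\det(1-wU_a^{-1})}
=1-\sum_{i=1}^{N_a}\frac{\prod_j(1-x_au_{a,i}/u_{a^+,j})}{\phi_a(u_{a,i})\prod_{j\ne i}(1-u_{a,i}/u_{a,j})}.
\]
Here \eqref{pf} applies, because each coefficient of $\phi_a(w)^{-1}$ is a polynomial in $w$.

The term $1$ gives $T_B(N)$. Multiply the $i$-th term of the sum by the integrand in the second form of \eqref{bracket}, and put $u=u_{a,i}$. The result is the integrand for the rank $N-e_a$ in the remaining variables, times
\[
(-u)^{B_a}\exp\Bigl(\sum_{n\ge1}\frac{\be_{a,n}u^{-n}}n\Bigr)\frac{\prod_{j\ne i}(1-u_{a,j}/u)}{\prod'_j(1-x_{a^-}u_{a^-,j}/u)}.
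\]
The prime omits $j=i$ when $a^-=a$; in that case the diagonal factor $1-x_a$ has cancelled. Apart from $(-u)^{B_a}$, this expression is holomorphic for $|u|\ge1$ and equals $1$ at infinity. Its integral over the unit circle is therefore $\delta_{B_a,0}$. The $N_a$ equal terms turn $1/N_a!$ into $1/(N_a-1)!$.
\end{proof}

Observe that $\partial(k-e_a)=\partial k+e_a-e_{a^+}$. So the next relation has the same form as the previous one.

\begin{prop}\label{recS}
If $N\in\Z^r$, $k\in\Z_{\ge0}^r$ and $(\partial k)_a\le0$, then
\[
E_a(N)\,S_{k-e_a}(N)=S_k(N)-\delta_{(\partial k)_a,0}\,S_k(N-e_a).
\]
\end{prop}

\begin{proof}
Put $b=a^-$, so that $k_b\le k_a$. If $k_a=0$, both sides vanish. Let $k_a\ge1$. Write $t_c=x_c^{-1}$, and denote the integration variables by $W_c$, with eigenvalues $w_{c,i}$. The weight of $\langle\ \rangle^{X^{-1}}$ is
\begin{equation}\label{dualweight}
\prod_c\frac{\prod_{i\ne j}(1-w_{c,i}/w_{c,j})}{\prod_{i,j}(1-t_cw_{c^+,i}/w_{c,j})}.
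\end{equation}

The exponential of derivatives in $\eta_a(w)$ is the shift $\al_n\mapsto\al_n+w^{-n}(1-X_n^{-1})e_a$. It multiplies $T_\infty$ by $\exp\sum_n\hat\be_{a,n}w^{-n}/n$. It also acts on the integrand through $\hat\al=-\al$. Hence $E_a(N)S_{k-e_a}(N)$ is $T_\infty x^{k,N}$ times the integral $Z_{k-e_a,\partial^*N}(X^{-1},\hat\al,\hat\be)$ with the insertion
\begin{equation}\label{ins}
\CT_w\Bigl[w^{(\partial^*N)_a}\exp\Bigl(\sum_{n\ge1}\frac{\hat\al_{a,n}w^n+\hat\be_{a,n}w^{-n}}n\Bigr)\frac{\det(1-W_a/w)}{\det(1-t_aW_{a^+}/w)}\Bigr].
\end{equation}

Divide the asserted relation by $T_\infty x^{k,N}$ and compare coefficients of monomials in $\hat\al,\hat\be$. By Lemma \ref{rational} we obtain identities between rational functions of $t_1,\dots,t_r$. It suffices to prove them for $|t_c|<1$.

In this domain $\CT_w$ is the integral over the unit circle. Regard $w$ as an additional eigenvalue $w_{a,i}$ of $W_a$. Comparing \eqref{ins} with \eqref{dualweight}, we obtain the integrand of $Z_{k,\partial^*N}$ multiplied by
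\[
Q_i=\frac{\prod_{j=1}^{k_b}(1-t_bw_{a,i}/w_{b,j})}{\prod_{j\ne i}(1-w_{a,i}/w_{a,j})}.
\]
By symmetry we may replace $Q_i/(k_a-1)!$ by $\sum_iQ_i/k_a!$. Since $k_b\le k_a$, formula \eqref{pf} gives
\[
\sum_{i=1}^{k_a}Q_i=1-\delta_{k_a,k_b}\,t_b^{k_b}\,\frac{\det W_a}{\det W_b}.
\]
Finally, replacing $N$ by $N-e_a$ multiplies $x^{k,N}$ by $t_b^{k_b}$ and adds $e_a-e_b$ to $\partial^*N$. So the two terms give $S_k(N)$ and $-\delta_{k_a,k_b}S_k(N-e_a)$.
\end{proof}

\subsection{Solution of the Recursion}

\begin{lem}\label{unique}
Let $V$ be a finite-dimensional normed space. Let $L_j$ $(j\in\Z_{\ge0}^r\setminus\{0\})$ be endomorphisms of $V$, all but finitely many of them zero. Suppose that $T(n)\in V$ $(n\ge0)$ and $S_k\in V$ $(k\in\Z^r_{\ge0})$ satisfy
\begin{gather*}
T(n-1)=T(n)+\sum_jx^{nj}L_jT(n)\quad(n\ge1),\qquad\lim_{n\to\infty}T(n)=S_0,\\
x^{-k}S_k=S_k+\sum_jL_jS_{k-j},
\end{gather*}
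where $S_k=0$ for $k\notin\Z^r_{\ge0}$. Then $T(n)=\sum_kx^{nk}S_k$ for $n\ge0$, and the series converges absolutely.
\end{lem}

\begin{proof}
Let $\rho=\max_a|x_a|<1$, and choose $J\ge1$ with $L_j=0$ for $|j|>J$. For $k\ne0$ we have $|x^{-k}-1|^{-1}\le\rho^{|k|}/(1-\rho)$. Hence, for some $C\ge1$,
\[
\|S_k\|\le C\rho^{|k|}\max_{1\le|j|\le J}\|S_{k-j}\|.
\]
Iteration gives $\|S_k\|\le C^{|k|}\rho^{|k|^2/(2J)}\|S_0\|$. So the series converges, satisfies the recursion for $T(n)$, and tends to $S_0$.

The difference $D(n)$ between $T(n)$ and the series satisfies the same recursion and tends to zero. For some $C'$ and all $n'>n$ we have
\[
\|D(n)\|\le\|D(n')\|\prod_{m\ge1}(1+C'\rho^m).
\]
Letting $n'\to\infty$ gives $D(n)=0$.
\end{proof}

\begin{thm}\label{trig}
Under the assumptions of Theorem \ref{main}, $T_B(N)=\sum_{\partial k=B}S_k(N)$, with absolute convergence in each coefficient.
\end{thm}

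\begin{proof}
First let $B=0$. Let $c(a)\in\Z^r$ be the indicator vector of the cycle through $a$. Take the product once around this cycle:
\[
M_a(N)=E_a(N)E_{a^+}(N)\cdots E_{a^-}(N).
\]
The entries of $\partial^*N$ have sum zero on the cycle, so $M_a(N)$ preserves the degree in $\al$. Moreover $M_a(N+\one)=x^{c(a)}M_a(N)$.

Apply Proposition \ref{recT} at the vertex $a$ with $B=0$. Then apply it successively at the other vertices $b=a^+,\dots,a^-$ of the cycle, with $B=e_a-e_b$. Do the same with Proposition \ref{recS}. We obtain
\begin{equation}\label{lower}
\begin{aligned}
T_0(N-e_a)&=T_0(N)-M_a(N)\,T_0(N),\\
S_k(N-e_a)&=S_k(N)-M_a(N)\,S_{k-c(a)}(N)\qquad(\partial k=0).
\end{aligned}
\end{equation}

Now fix $N$, and expand
\[
\bigl(1-M_r(N-e_1-\dots-e_{r-1})\bigr)\cdots\bigl(1-M_2(N-e_1)\bigr)\bigl(1-M_1(N)\bigr)=1+\sum_{j\ne0}L_j.
\]
Here $L_j$ collects the products of operators $M_a$ for which the vectors $c(a)$ add up to $j$. Put $T(n)=T_0(N+n\one)$. Put $S_k=S_k(N)$ if $\partial k=0$, and $S_k=0$ otherwise. By \eqref{lower}, \eqref{scale} and Proposition \ref{limit}, these satisfy the three conditions of Lemma \ref{unique}. Take the coefficient of a fixed monomial in $\be$, and its part of a fixed degree in $\al$. This places us in a finite-dimensional space preserved by the $L_j$. The lemma with $n=0$ proves the case $B=0$.

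For general $B=\partial l$, $l\in\Z^r_{\ge0}$, we use induction on $|l|$. If $B\ne0$, some $B_a$ is negative. Then $k_a\ge1$ for every $k\in\Z^r_{\ge0}$ with $\partial k=B$. So $k\mapsto k-e_a$ maps these vectors bijectively onto the $k'\in\Z_{\ge0}^r$ with $\partial k'=\partial(l-e_a)$. Propositions \ref{recT} and \ref{recS} and the induction hypothesis give
\[
T_B(N)=E_a(N)\,T_{\partial(l-e_a)}(N)=\sum_{\partial k=B}E_a(N)\,S_{k-e_a}(N)=\sum_{\partial k=B}S_k(N).\qedhere
\]
\end{proof}

\section{Dressing and Superconformal Indices}

We now pass from the trigonometric case to arbitrary letters, and then specialize the letters to those of superconformal gauge theories.

\subsection{The Dressing Operator}

\begin{dfn}[Dressing operator]
\[
\cD=\exp\sum_{n\ge1}\sum_{a,b}n\,g_{ab,n}\frac{\partial^2}{\partial\al_{a,n}\,\partial\be_{b,n}}.
\]
\end{dfn}

Each coefficient of $\cD F$ is a finite linear combination of coefficients of $F$. So $\cD$ can be applied term by term to a series that converges absolutely in each coefficient. A solution $F\in\cR$ of \eqref{heat} is determined by its value at $g=0$, and equals $\cD(F|_{g=0})$.

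\begin{prop}\label{dress}
\[
\cD\,T_B(N)=(-1)^{B\cdot N}Z_{N,B}(f,\al,\be),\qquad
\cD\,S_k(N)=Z_\infty(f,\al,\be)\,x^{k,N}Z_{k,\partial^*N}(\hat f,\hat\al,\hat\be).
\]
\end{prop}

\begin{proof}
Both formulae hold at $g=0$, so it is enough to check \eqref{heat} for the right hand sides. For the first formula this is Lemma \ref{heatlem}.

For the second, move $Z_\infty$ inside the linear functional $\langle\ \rangle_k^{X^{-1}}$, which does not depend on $g,\al,\be$. The variables with index $n$ then occur only in the factor $\det K_n\,\exp(\Psi_n/n)$, where
\[
\Psi_n=\be_nK_n\al_n+\tau_n(\hat f_n-X_n^{-1})\bar\tau_n+\tau_n\hat\al_n+\hat\be_n\bar\tau_n .
\]
By Definition \ref{dual},
\[
\Psi_n=\bigl(\be_n-\tau_n(1-X_n)\bigr)K_n\bigl(\al_n+(1-X_n^{-1})\bar\tau_n\bigr)+\tau_n(1-X_n^{-1})\bar\tau_n .
\]
The last term is independent of $g,\al,\be$. Up to a constant, the factor is thus the $n$-th factor of \eqref{Zinf} with $\al_n$ and $\be_n$ translated by constant vectors. It satisfies \eqref{heat}, since these equations are invariant under such translations.
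\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply $\cD$ to Theorem \ref{trig} and use Proposition \ref{dress}.
\end{proof}

\Rem Conjugation by $\cD$ multiplies each current by an exponential of Heisenberg generators:
\[
\cD\,\eta_a(w)\,\cD^{-1}=\eta_a(w)\exp\Bigl(-\sum_{n\ge1}\sum_bg_{ab,n}w^n\frac{\partial}{\partial\be_{b,n}}\Bigr).
\]
With these dressed currents, Propositions \ref{recT} and \ref{recS} hold for the full integrals. This is our counterpart of the dressing in \cite{JKOS,Ko}. The shift of $B$ and the power $w^{N_{a^+}-N_a}$ take the place of the zero-mode factors of the elliptic currents.

\subsection{The Conjecture of Gaiotto and Lee}

Let $\xi$ be a finite set of further fugacities. We may substitute for $g_n,\al_n,\be_n$ any power series in $\xi$ of order at least $n$, with coefficients depending on $x$. Each coefficient in $\xi$ involves only finitely many monomials of $\cR$, so Theorem \ref{main} remains valid. The case $r=1$ reads as follows.

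\begin{cor}\label{corGL}
Let $0<|x|<1$ and $N\ge0$. Let $f_n-x^n$, $\al_n$ and $\be_n$ be power series in $\xi$ of order at least $n$. Then
\[
Z_{N,0}(f,\al,\be)=Z_\infty(f,\al,\be)\sum_{k=0}^\infty x^{kN}Z_{k,0}(\hat f,\hat\al,\hat\be),
\]
where
\[
1-\hat f_n=\frac{(1-x^n)(1-x^{-n})}{1-f_n},\qquad\hat\al_n=-\frac{1-x^n}{1-f_n}\,\al_n,\qquad\hat\be_n=\frac{1-x^{-n}}{1-f_n}\,\be_n .
\]
In particular \eqref{GL} holds for all $N\ge0$.
\end{cor}

\begin{proof}
Only the last assertion remains. Take $\xi=(y,z,p,q)$, $\al=\be=0$ and $f_n$ as in \eqref{N4}. Then
\begin{equation}\label{fhatN4}
1-\hat f_n=\frac{(1-x^{-n})(1-p^n)(1-q^n)}{(1-y^n)(1-z^n)},
\end{equation}
so that $Z_{k,0}(\hat f,0,0)=\cI_k(x^{-1},p,q,y,z)$.
\end{proof}

The relation $xyz=pq$ was not needed. It is homogeneous in $y,z,p,q$, so it may be imposed degree by degree.

Every Wilson line insertion is a polynomial in the $\tr U^{\pm n}$. Its expansion is obtained by differentiating \eqref{maineq} in $\al$ and $\be$. For example, let $\cW_N$ be the integral \eqref{N4} with $\tr U\,\tr U^{-1}$ inserted. Differentiation in $\al_1$ and $\be_1$ gives
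\[
\cW_N(x,y,z,p,q)=\frac{\cI_\infty}{1-f_1}\sum_{k=0}^\infty x^{kN}\Bigl(\cI_k(x^{-1},p,q,y,z)-(1-\hat f_1)\,\cW_k(x^{-1},p,q,y,z)\Bigr).
\]

\Rem For $r=1$, the proofs of Proposition \ref{limit} and Lemma \ref{unique} also work over $\C((x))$ with the $x$-adic absolute value. Thus \eqref{GL} holds as well after every coefficient is re-expanded as a Laurent series in $x$. Only finitely many $k$ then contribute to a given monomial.

\subsection{Orbifolds}

Let the vertices form a finite abelian group $A$, and choose $\gamma_x,\gamma_y,\gamma_z,\gamma_p,\gamma_q\in A$. Define commuting matrices by $(\mathbf x_n)_{ab}=x^n\delta_{b,a+\gamma_x}$, and similarly $\mathbf y_n,\mathbf z_n,\mathbf p_n,\mathbf q_n$. Take $X_n=\mathbf x_n$ and
\[
1-f_n=(1-\mathbf x_n)(1-\mathbf y_n)(1-\mathbf z_n)(1-\mathbf p_n)^{-1}(1-\mathbf q_n)^{-1}.
\]
We write $\cI_{N,B}(\mathbf x,\mathbf y,\mathbf z,\mathbf p,\mathbf q)$ for $Z_{N,B}(f,0,0)$. For $\gamma_p=\gamma_q=0$ and $\gamma_x+\gamma_y+\gamma_z=0$, this is the index of the quiver theory of an abelian orbifold of $\C^3$. Non-zero $\gamma_p,\gamma_q$ describe an orbifold of the three-sphere on which the theory lives, and the rank vector then records the holonomy.

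Since the matrices commute, Theorem \ref{main} gives the following statement for equal ranks.

\begin{cor}\label{cororb}
Let $N\in\Z_{\ge0}$, and let $B\in\Z^A$ have sum zero on every coset of $\Z\gamma_x$. Then
\[
\cI_{N\one,B}(\mathbf x,\mathbf y,\mathbf z,\mathbf p,\mathbf q)=\frac1{\prod_{n\ge1}\det(1-f_n)}\sum_{k\in\Z^A_{\ge0},\ \partial k=B}x^{N|k|}\,\cI_{k,0}(\mathbf x^{-1},\mathbf p,\mathbf q,\mathbf y,\mathbf z).
\]
\end{cor}

If $\gamma_x=0$, then $B=0$ and the sum runs over all holonomies $k$. If $\gamma_x$ generates $A$, then $k$ is determined by $B$ up to a multiple of $\one$, and each baryonic sector is a single sum. These are simple-sum expansions of the kind proposed in \cite{FIMMY}.

\section{Orthogonal and Symplectic Groups}

In this section we prove the expansion for $G_N=O(N)$ $(\ep=1)$ and for $G_N=USp(N)$ $(\ep=-1)$. The distinguished letter $x$ is in the adjoint representation. The baryon number $B$ is taken modulo $2$. For $\ep=-1$ we require $N$ to be even and $B=0$.

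\subsection{Definition of the Integrals}

For $|t|<1$ and a linear combination $H$ of characters of $G_N$, set
\[
\langle H\rangle^t_N=\int_{G_N}dU\,\frac{H(U)}{\det(1-t\Ad U)}.
\]
As in Lemma \ref{rational}, this is a rational function of $t$ with poles only at roots of unity. We use that function for $|t|>1$.

Fix $0<|x|<1$ and a square root $x^{1/2}$. Let $g_n,\al_n$ be formal variables and put $\tau_n=\tr U^n$. Let $\chi_n=1$ for even $n$ and $\chi_n=0$ for odd $n$.

\begin{dfn}\label{defO}
Set $f_n=x^n+g_n$ and $A_n=\ep\chi_n(1-x^{n/2})+\al_n$. Define
\begin{align*}
Z^\ep_{N,B}(f,A)&=\Bigl\langle(\det U)^B\exp\sum_{n\ge1}\frac1n\Bigl(\frac{g_n}2\tau_n^2+\al_n\tau_n\Bigr)\Bigr\rangle_N^x,\\
Z^\ep_\infty(f,A)&=\prod_{n\ge1}(1-f_n)^{-1/2}\exp\frac1{2n}\Bigl(\frac{A_n^2}{1-f_n}-\chi_n\Bigr).
\end{align*}
The dual letters are
\[
1-\hat f_n=\frac{(1-x^n)(1-x^{-n})}{1-f_n},\qquad\hat A_n=\frac{x^{n/2}-x^{-n/2}}{1-f_n}\,A_n .
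\]
\end{dfn}

The characters of the symmetric and exterior squares are $(\tau_1^2\pm\tau_2)/2$. So this integral allows arbitrary additional letters in the vector and two-index representations. At $g=0$ we have
\[
\hat f_n=x^{-n},\qquad\hat A_n=\ep\chi_n(1-x^{-n/2})-x^{-n/2}\al_n .
\]
Hence $Z^\ep_{m,B}(\hat f,\hat A)$ is defined by Definition \ref{defO} with $x^{-1}$ in place of $x$.

\begin{thm}\label{mainO}
For $N\ge0$ we have, with absolute convergence in each coefficient,
\[
Z^\ep_{N,B}(f,A)=Z^\ep_\infty(f,A)\sum_{m\ge0,\ m\equiv B\ (\mathrm{mod}\ 2)}(-x^{1/2})^{mN}\,Z^\ep_{m,N}(\hat f,\hat A).
\]
\end{thm}

\subsection{Proof of the Expansion}

Let $T_B(N)$ and $T_\infty$ be the values of $Z^\ep_{N,B}$ and $Z_\infty^\ep$ at $g=0$. Let $S_m(N)$ be the value of $Z_\infty^\ep(f,A)(-x^{1/2})^{mN}Z^\ep_{m,N}(\hat f,\hat A)$ at $g=0$. We set $S_m(N)=0$ when $G_m$ is not defined.

\begin{lem}\label{limitO}
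As $N\to\infty$, we have $T_0(N)\to T_\infty$. For $\ep=1$ we also have $T_1(N)\to0$.
\end{lem}

\begin{proof}
We use the classical values of $\int_{G_N}(\det U)^Bs_\kappa(U)\,dU$ for $\ell(\kappa)\le N$. For $O(N)$ the integral is $1$ if $\kappa_1,\dots,\kappa_N$ all have the parity of $B$. For $USp(N)$ it is $1$ if all columns of $\kappa$ have even length. Otherwise it is zero.

The coefficient of $s_\mu(\al)$ in $T_B(N)$ is $\langle(\det U)^Bs_\mu\rangle^x_N$. The Taylor coefficients in $x$ of $s_\mu(U)/\det(1-x\Ad U)$ are non-negative combinations of Schur functions, independent of $N$. Therefore the Taylor coefficients of $\langle(\det U)^Bs_\mu\rangle^x_N$ are non-negative.

For $B=0$ they increase with $N$ and are eventually constant. At $x=0$ the limit of $T_0(N)$ is $\exp\sum_n(\al_n^2+\ep\al_{2n})/(2n)$, by Littlewood's identities \cite[I.5]{Mac}. The dependence on $x$ is restored by the operator
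\[
\exp\sum_{n\ge1}x^n\Bigl(\frac n2\,\partial_{\al_n}^2-\ep\,\partial_{\al_{2n}}\Bigr).
\]
This operator takes the limit at $x=0$ to $T_\infty$, because $(1-f)^{-1/2}\exp\bigl(A^2/(2n(1-f))\bigr)$ is annihilated by $\partial_f-\frac n2\partial_A^2$. Dominated convergence proves the first assertion.

For $B=1$ and $|x|\le\rho<1$, positivity and the Cauchy--Schwarz inequality give
\[
|\langle s_\mu\det U\rangle^x_N|\le\langle s_\mu\det U\rangle^\rho_N\le\bigl(\langle1\rangle_N^\rho\,\langle s_\mu^2\rangle_N^\rho\bigr)^{1/2}.
\]
The right hand side is bounded in $N$ by the first assertion. The function $\langle s_\mu\det U\rangle^x_N$ vanishes at $x=0$ to order at least $(N-|\mu|)/2$. By the Schwarz lemma it tends to zero for $|x|<\rho$.
\end{proof}

Let $\phi(w)$ and $\eta(w)$ be as in Definition \ref{current} with $r=1$. For $\ep=1$ set
\[
h_t(w)=\frac{1-w^2}{1-tw^2},\qquad P(N)=\frac{1-x^{-1}}2\sum_{\sigma=\pm1}\frac{(-\sigma x^{1/2})^N}{\phi(\sigma x^{-1/2})}.
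\]
For $\ep=-1$ set $h_t(w)=1$ and $P(N)=0$. In both cases let
\[
E(N)=x^N\CT_w\bigl(h_x(w)\eta(w)\bigr),
\]
where $h_x(w)$ is expanded as a power series in $w^{-1}$. Neither $E(N)$ nor multiplication by $P(N)$ lowers the degree in $\al$.

\begin{prop}\label{recO}
For $N\ge2$,
\begin{align}
T_B(N)-T_B(N-2)&=E(N)\,T_B(N)+P(N)\,T_{B+1}(N),\label{recOT}\\
S_m(N)-S_m(N-2)&=E(N)\,S_{m-2}(N)+P(N)\,S_{m-1}(N).\label{recOS}
\end{align}
\end{prop}

This is proved in Appendix A.

\begin{proof}[Proof of Theorem \ref{mainO}]
Under $N\mapsto N+2$, the objects $P(N)$, $E(N)$ and $S_m(N)$ are multiplied by $x$, $x^2$ and $x^m$ respectively. In particular \eqref{recOS} extends to all $N\ge0$.

Fix $N$, and work modulo terms of degree greater than a given $d$ in $\al$. Let $T(n)$ be the vector with components $T_B(N+2n)$. It has two components for $\ep=1$ and one for $\ep=-1$. Place $S_m(N)$ in the component $B\equiv m$. Let $L_1$ be $-P(N)$ composed with the exchange of the components, and let $L_2=-E(N)$. By Lemma \ref{limitO} and Proposition \ref{recO}, Lemma \ref{unique} applies with $r=1$. This proves the theorem at $g=0$.

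The dressing operator is now $\exp\sum_n\frac n2g_n\partial_{\al_n}^2$. Both $Z^\ep_{N,B}$ and $Z_\infty^\ep$ satisfy $\partial_{g_n}F=\frac n2\partial^2_{\al_n}F$. So does $Z_\infty^\ep(f,A)Z^\ep_{m,N}(\hat f,\hat A)$, by the translation argument of Proposition \ref{dress} and the identity
\[
\frac{A_n^2}{2(1-f_n)}+\frac{\hat f_n-1}2\,\tau_n^2+\hat A_n\tau_n=\frac{\bigl(A_n+(x^{n/2}-x^{-n/2})\tau_n\bigr)^2}{2(1-f_n)}.
\]
Applying the dressing operator to the case $g=0$ completes the proof.
\end{proof}

\subsection{Orientifolds}

The $\mathcal N=4$ theory with gauge group $G_N$ has $f_n$ as in \eqref{N4}, with all letters in the adjoint representation. This means $A_{2n}=\ep(1-f_n)$ and $A_{2n-1}=0$. Then $\hat f_n$ is given by \eqref{fhatN4}, $\hat A_{2n-1}=0$, and
\[
\hat A_{2n}=\ep\,\frac{(1-x^{-n})(1+p^n)(1+q^n)}{(1+y^n)(1+z^n)}.
\]
Let $\hat f^{\rm ev}_n$ and $\hat f^{\rm od}_n$ be the parts of $\hat f_n$ of even and odd total degree in $y^n,z^n,p^n,q^n$. Then $\hat A_{2n}=\ep(1-\hat f^{\rm ev}_n+\hat f_n^{\rm od})$, and Theorem \ref{mainO} takes the following form.

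\begin{cor}
The $\mathcal N=4$ index of $G_N$, with $(\det U)^B$ inserted, equals
\begin{multline*}
Z_\infty^\ep\sum_{m\equiv B\ (\mathrm{mod}\ 2)}(-x^{1/2})^{mN}\int_{G_m}dW\,(\det W)^N\\
\times\exp\sum_{n\ge1}\frac1n\Bigl(\hat f^{\rm ev}_n\,\frac{\tau_n^2-\ep\tau_{2n}}2+\hat f_n^{\rm od}\,\frac{\tau_n^2+\ep\tau_{2n}}2\Bigr).
\end{multline*}
Here $\tau_n=\tr W^n$, and each coefficient in $y,z,p,q$ is continued as a rational function of $x^{-1}$. The index of $SO(N)$, $N\ge1$, is the same series with $\ep=1$, summed over all $m\ge0$.
\end{cor}

The last assertion holds because $\int_{SO(N)}H\,dU=\int_{O(N)}(1+\det U)H\,dU$.

\section{Discussions}

We close with the degenerations of the results and the questions that they leave open.

At $y=z=p=q=0$ the dressing is trivial and $\cI_N=1/(x;x)_N$, where $(a;x)_N=\prod_{i=0}^{N-1}(1-ax^i)$. Formula \eqref{GL} becomes Euler's identity
\[
(x^{N+1};x)_\infty=\sum_{k\ge0}\frac{x^{kN}}{(x^{-1};x^{-1})_k}.
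\]
The general case is an operator form of this identity. Indeed, let $r=1$ and $\eta_0=\CT_w\eta(w)$. Sect.~3 gives
\[
T_0(N)=(x^{N+1}\eta_0;x)_\infty\,T_\infty,\qquad S_k(N)=\frac{x^{kN}\eta_0^k}{(x^{-1};x^{-1})_k}\,T_\infty .
\]
Thus the $k$-th giant graviton is created by the $k$-th power of the zero mode of the dressed current. Proposition \ref{recT} at $N=0$ says that $(1-\eta_0)T_0(0)=0$. It follows that the right hand side of \eqref{GL} vanishes for every negative integer $N$. Intermediate cases follow by substitution; for example $z=p$, $q=xy$ gives the flavored Schur index.

The order of expansion matters. The term $\cI_1(x^{-1},p,q,y,z)$ has poles at $y=x$ and $z=x$, while $\cI_N$ has none. When $x,y,z$ are of the same size, these poles are expected to cancel against the other terms of the triple sum in \cite{Im21}. Our argument uses exactly one distinguished letter leaving each vertex, and it does not prove that formula. Nor does it address the expansions relating the indices of M2-branes and M5-branes \cite{GL,Im22}. For the triple sum one would need three currents, one for each of $x,y,z$, together with a rule for the contours of their mixed products.

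\appendix
\section{Proof of Proposition \ref{recO}}

For $U\in G_m$ set
\[
\kappa_t(u,U)=\frac1{h_t(u)}\,\frac{1-u^2}{1-tu^2}\,\frac{\det(1-uU)}{\det(1-tuU)}.
\]
Almost every $U\in G_m$ has simple spectrum. A non-real eigenvalue $u$ determines a decomposition $U=u\oplus u^{-1}\oplus U''$ with $U''\in G_{m-2}$. For $\ep=1$, a real eigenvalue $\sigma=\pm1$ determines a decomposition $U=\sigma\oplus U'$ with $U'\in O(m-1)$. For $\ep=-1$, almost no $U$ has a real eigenvalue. Brackets with a negative index are zero.

\begin{lem}
Let $|t|<1$, and let $H$ be invariant under conjugation of its second argument. Then
\begin{align}
\Bigl\langle\sum_{u\ \text{non-real}}H(u,U'')\Bigr\rangle_m^t&=\frac1{1-t}\oint_{|u|=1}\dd u\,\bigl\langle H(u,U'')\,\kappa_t(u,U'')\,\kappa_t(u^{-1},U'')\bigr\rangle^t_{m-2},\label{W1}\\
\Bigl\langle\sum_{\sigma\ \text{real}}H(\sigma,U')\Bigr\rangle^t_m&=\frac12\sum_{\sigma=\pm1}\bigl\langle H(\sigma,U')\,\kappa_t(\sigma,U')\bigr\rangle^t_{m-1}\qquad(\ep=1),\label{W2}
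\end{align}
whenever the right hand sides converge absolutely. The sums on the left run over eigenvalues of $U$. The integrands on the right are taken to be zero where $\kappa_t$ vanishes.
\end{lem}

\begin{proof}
These are instances of the Weyl integration formula for a subgroup $L\subset G=G_m$. The conjugation map $G\times_LL\to G$ has Jacobian $|\det(1-\Ad l)|_{\mathfrak g/\mathfrak l}|$, and its fibre over $U$ is the set of fixed points of $U$ on $G/L$.

For $L=U(1)\times G_{m-2}$, the fixed points are the isotropic eigenlines of $U$. The eigenvalues of $\Ad l$ on $\mathfrak g/\mathfrak l$ are those of $uU''$ and $u^{-1}U''$, together with $u^{\pm2}$ if $\ep=-1$. For $L=O(1)\times O(m-1)$, the fixed points are the real eigenlines, and $\Ad l$ acts on $\mathfrak g/\mathfrak l$ as $\sigma U'$.

Factor $\det(1-t\Ad l)$ according to $\mathfrak g=\mathfrak l\oplus\mathfrak g/\mathfrak l$. This gives the two formulae. The factor $1-t$ in \eqref{W1} comes from the Lie algebra of $U(1)$.
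\end{proof}

\begin{proof}[Proof of \eqref{recOT}]
The matrices $U$ and $U^{-1}$ have the same spectrum. Therefore $E(N)$ multiplies the integrand of $T_B(N)$ by
\[
\oint_{|w|=R}\dd w\,\frac{h_x(w)}{\phi(w)}\,\frac{\det(1-xwU)}{\det(1-wU)}
\]
with $R$ large. We evaluate this by residues. The pole at $w=0$ contributes $1$, and gives $T_B(N)$.

A non-real eigenvalue $u$ contributes $-(1-x)/\bigl(\phi(u)\kappa_x(u,U'')\bigr)$. By \eqref{W1}, the sum of these terms gives $-T_B(N-2)$ with the insertion
\[
\oint_{|u|=1}\dd u\,\phi(u^{-1})\,\kappa_x(u^{-1},U'')=1 .
\]
For $\ep=-1$ there are no other poles.

For $\ep=1$, the zeros of $h_x$ cancel the poles at real eigenvalues. There remain the poles of $h_x$ at $w=\sigma x^{-1/2}$, where $h_x(w)\,dw/w$ has residue $-(1-x^{-1})/2$. At these points
\[
\frac{\det(1-\sigma x^{1/2}U)}{\det(1-\sigma x^{-1/2}U)}=(-\sigma x^{1/2})^N\det U .
\]
So they give $-P(N)T_{B+1}(N)$, and \eqref{recOT} follows.
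\end{proof}

\begin{proof}[Proof of \eqref{recOS}]
Put $t=x^{-1}$ and $\hat\al_n=-x^{-n/2}\al_n$. Then $S_m(N)=T_\infty x^{mN/2}\langle H\rangle_m^t$, where
\[
H(W)=\det(-W)^N\exp\sum_{n\ge1}\frac{\hat\al_n}n\tr W^n .
\]
The function $H$ is multiplicative under direct sums.

In $\eta(w)$ substitute $w=x^{-1/2}u$. The shift $\al_n\mapsto\al_n+(1-x^{-n})w^{-n}$ multiplies $H(W'')$ by $\det(1-W''/u)/\det(1-tW''/u)$. It multiplies $T_\infty$ by
\[
\phi(x^{-1/2}u^{-1})^{-1}\exp\sum_{n\ge1}\frac{1-\ep}{2n}\,(t^n-1)\,u^{-2n}.
\]
Together with $\phi(w)^{-1}$, these factors turn $H(W'')$ into $\kappa_t(u^{-1},W'')H(u\oplus u^{-1}\oplus W'')$. Also $h_x(w)=1/h_t(u)$. Define
\[
F(u)=\frac1{h_t(u)}\bigl\langle\kappa_t(u^{-1},W'')\,H(u\oplus u^{-1}\oplus W'')\bigr\rangle^t_{m-2}.
\]
Since $S_m(N-2)=t^mS_m(N)$, relation \eqref{recOS} is equivalent to
\begin{equation}\label{star}
(1-t^m)\langle H\rangle^t_m=\CT_uF(u)+\delta_{\ep,1}\,\frac{1-t}2\sum_{\sigma=\pm1}\langle H(\sigma\oplus W')\rangle^t_{m-1}.
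\end{equation}
Here $\kappa_t$ and $1/h_t$ are expanded in powers of $u^{-1}$. Each coefficient of \eqref{star} in $\hat\al$ is rational in $t$, so we may assume $|t|<1$. Then $\CT_u$ is the integral over a circle $|u|=R>1$.

Apply \eqref{pf} to the eigenvalues of $W\in G_m$ and the polynomial $\det(1-twW^{-1})$. This gives
\begin{equation}\label{pfO}
1-t^m=\sum_{u\ \text{non-real}}\frac{1-t}{h_t(u)\,\kappa_t(u,W'')}+\sum_{\sigma\ \text{real}}\frac{1-t}{\kappa_t(\sigma,W')}.
\end{equation}
Multiply by $H$ and apply $\langle\ \rangle^t_m$. In the first sum, average the terms for $u$ and $u^{-1}$. By \eqref{W1}, this sum contributes the integral of $\frac12\bigl(F(u)+F(u^{-1})\bigr)$ over the unit circle. The simple poles at $u=\pm1$ cancel in the average, so the integral converges absolutely. It equals the principal value of $\oint F(u)\,du/(2\pi iu)$. For $\ep=-1$ there are no poles on the circle, and \eqref{star} is proved.

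Let $\ep=1$. The residue of $du/(u\,h_t(u))$ at $u=\sigma$ is $-(1-t)/2$. So the principal value equals
\[
\CT_uF(u)+\frac{1-t}4\sum_{\sigma=\pm1}\bigl\langle\kappa_t(\sigma,W'')\,H(\sigma\oplus\sigma\oplus W'')\bigr\rangle^t_{m-2}.
\]
Let $J_\sigma(W')$ be $1$ if $\sigma$ is an eigenvalue of $W'$, and $0$ otherwise. By \eqref{W2} for $O(m-1)$, the last term is
\[
\frac{1-t}2\sum_{\sigma=\pm1}\bigl\langle J_\sigma(W')\,H(\sigma\oplus W')\bigr\rangle^t_{m-1}.
\]
The function $\kappa_t(\sigma,W')$ vanishes exactly where $J_\sigma(W')=1$. Hence, by \eqref{W2} for $O(m)$, the second sum in \eqref{pfO} contributes
\[
\frac{1-t}2\sum_{\sigma=\pm1}\bigl\langle(1-J_\sigma(W'))\,H(\sigma\oplus W')\bigr\rangle^t_{m-1}.
\]
Adding the two contributions gives \eqref{star}.
\end{proof}

\end{document}
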